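\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{prob}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Haar Meager Sets without the Kuratowski--Ulam Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darji proved that the Haar meager subsets of an abelian Polish group form a
$\sigma$-ideal of meager sets. We give a short proof, valid in every Polish
group, whose only facts about category are Baire's theorem and the Baire
property of Borel sets. That Haar meager sets are meager is seen by translating
one countable set. Closure under countable unions then follows by applying this
same statement in a compact group.
\end{abstract}

\maketitle

\section{introduction}

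A Polish group need not carry a Haar measure, but one can still test the
smallness of a set by comparing all of its translates with one compact object.
Taking this object to be a measure leads to the Haar null sets of Christensen
\cite{chr}. Taking it to be a continuous function on a compact space leads to
the Haar meager sets of Darji \cite{darji}. The following result, due to Darji
for abelian groups and to Dole\v zal, Rmoutil, Vejnar and Vlas\'ak \cite{drvv}
in general, is the foundation of the subject.

\begin{main}
The Haar meager subsets of a Polish group form a $\sigma$-ideal contained in
the $\sigma$-ideal of meager sets.
\end{main}

The proofs in \cite{darji} and \cite{drvv} treat the two assertions separately;
see also the survey \cite{en}. Meagerness is obtained by applying the
Kuratowski--Ulam theorem to an auxiliary set, once in each direction. For
countable unions one restricts the witness functions to closures of small open
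sets, checks that they remain witnesses, forms their infinite product, and
applies the Kuratowski--Ulam theorem a third time. Convergence of the product
rests on a complete invariant metric in \cite{darji} and on an additional lemma
in \cite{drvv}.

The point of this note is that meagerness has a direct proof of a few lines, and
that it does the work in the other assertion as well. If the witnesses are
defined on compact groups, then so is their product, and the sets which have to
be shown meager are visibly \emph{Haar meager in the domain}. All three uses of
the Kuratowski--Ulam theorem disappear. Moreover, making a witness small now just
means passing to an open subgroup, and convergence needs neither an invariant
metric nor a lemma.

Several ingredients are old. The infinite product is Darji's analogue of
Christensen's infinite convolution, and the use of an arbitrary complete metric
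follows Cohen and Kallman \cite{ck} and \cite{drvv}. That witnesses can be
defined on the Cantor set is \cite[Lemma 2.10 and Theorem 2.11]{darji}; see also
\cite[Proposition 3]{dv}, and \cite{bgjs}, where such witnesses are used
systematically. We prove this fact in full. The two observations about translates
in the proof of Theorem~\ref{meager} are folklore. What we contribute is their
use here and the deduction of Theorem~\ref{ideal} from Theorem~\ref{meager}.

Section 2 contains the proof. Section 3 compares it with the earlier ones and
recalls a problem that it does not settle.

\section{main results}

Let $X$ be a Polish group with identity $e$. We use Baire's theorem, and the
Baire property in the following form: a nonmeager Borel set is comeager in some
nonempty open set \cite[8.4, 8.26, 11.5]{kechris}.

\begin{defn}
A {\bf witness} for a Borel set $B\subseteq X$ is a continuous function
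$f:K\to X$, where $K$ is a nonempty compact metric space, such that
$f^{-1}(aBb)$ is meager in $K$ for all $a,b\in X$. A set is {\bf Haar meager} if
it is contained in a Borel set which has a witness.
\end{defn}

For abelian $X$ this is the definition of \cite{darji}, and in general it is that
of \cite{drvv}. The Main Theorem consists of Theorems~\ref{meager}
and~\ref{ideal}.

\begin{thm}\label{meager}
In any Polish group, a Borel set which has a witness is meager.
\end{thm}

\begin{proof}
Let $B\subseteq X$ be Borel and nonmeager, and let $f:K\to X$ be a continuous
function on a nonempty compact metric space. Take countable dense sets
$D\subseteq X$ and $Q\subseteq K$. The set $B$ is comeager in some nonempty open
$U$, and $DU=X$, so $DB$ contains a dense $G_\delta$ subset $G$ of $X$. By
Baire's theorem there is a point
\[
x\in\bigcap_{q\in Q}f(q)^{-1}G.
\]
Then $f^{-1}(Gx^{-1})$ is a $G_\delta$ set containing $Q$, so it is comeager in
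$K$. It is covered by the sets $f^{-1}(dBx^{-1})$, $d\in D$. One of these is
therefore nonmeager, and $f$ is not a witness for $B$.
\end{proof}

\begin{cor}
If $X$ is locally compact, its Haar meager sets are exactly its meager sets.
\end{cor}

\begin{proof}
Take a nonempty open set $U$ with compact closure. A nowhere dense subset of $X$
meets $\overline U$ in a relatively nowhere dense set. So the inclusion
$\overline U\to X$ is a witness for every meager $F_\sigma$ set. The converse is
Theorem~\ref{meager}.
\end{proof}

We want to apply Theorem~\ref{meager} to the domain of a witness, so we arrange
for this domain to be a group. Let $C=(\Z/2\Z)^{\N}$, written additively. For a
finite binary word $s$, let $[s]$ be the set of points of $C$ which begin
with~$s$.

\begin{lem}\label{cantor}
A Borel set which has a witness has one defined on $C$.
\end{lem}

\begin{proof}
Let $f:K\to X$ be a witness, and put $l_0=0$ and $U_\emptyset=K$. Suppose that
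nonempty open sets $U_s\subseteq K$ are given for the words $s$ of length $l_j$.
Since $K$ is compact, each $U_s$ is a finite union of nonempty open sets of
diameter less than $2^{-j}$. Taking $l_{j+1}>l_j$ large enough and allowing
repetitions, list these sets as $U_t$, where $t$ runs over the extensions of $s$
of length $l_{j+1}$.

For $c\in C$ let $\varphi(c)$ be the unique point of
$\bigcap_j\overline{U_{c|l_j}}$. Then $\varphi:C\to K$ is continuous, and
$\varphi([s])\supseteq U_s$, because a point of $U_s$ can be followed along a
branch through $s$. Hence the preimage of a closed nowhere dense set is closed and
contains no $[s]$. So meager sets have meager preimages, and $f\circ\varphi$ is a
witness.
\end{proof}

\begin{thm}\label{ideal}
The Haar meager subsets of $X$ form a $\sigma$-ideal.
\end{thm}

\begin{proof}
It suffices to find a common witness for Borel sets $B_1,B_2,\ldots$ with
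witnesses $f_n:C\to X$, since it will be a witness for their union. Translating
$f_n$, we may assume that $f_n(0)=e$. Fix any complete compatible metric $\rho$
on $X$. For $c=(c_1,c_2,\ldots)\in C^{\N}$ put
\[
F_0(c)=e,\qquad F_n(c)=f_1(c_1)\cdots f_n(c_n).
\]
The function $F_n$ is uniformly continuous, and replacing $c_n$ by $0$ turns
$F_n(c)$ into $F_{n-1}(c)$. The clopen subgroups of $C$ form a base at $0$, so one
of them, $H_n$, satisfies
\[
\rho(F_n(c),F_{n-1}(c))<2^{-n}\quad\text{whenever }c_n\in H_n.
\]
Thus on the compact abelian Polish group $H=\prod_nH_n$ the functions $F_n$
converge uniformly to a continuous function $F:H\to X$.

Fix $n$ and $a,b\in X$. We must show that the Borel set $E=F^{-1}(aB_nb)$ is
meager in $H$. By Theorem~\ref{meager}, applied in $H$, it is enough to check
that the inclusion $\iota:H_n\to H$ of the $n$th factor is a witness for $E$. Let
$c\in H$. Adding $\iota(h)$ to $c$ changes only the $n$th factor of each partial
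product, so
\[
F(c+\iota(h))=u\,f_n(c_n+h)\,v\qquad(h\in H_n),
\]
where $u=F_{n-1}(c)$ and $v=F_n(c)^{-1}F(c)$. Therefore
\[
\iota^{-1}(E-c)=H_n\cap\bigl(f_n^{-1}(u^{-1}aB_nbv^{-1})-c_n\bigr).
\]
This set is meager in $H_n$, since $f_n$ is a witness for $B_n$ and $H_n$ is open
in $C$.
\end{proof}

Darji's equivalent form of the definition, \cite[Theorem 2.11]{darji}, comes out
along the way.

\begin{cor}\label{inside}
Every Haar meager Borel set has a witness whose domain is a compact subset
of~$X$.
\end{cor}

\begin{proof}
An uncountable Polish space contains a copy of $C$ \cite[6.5]{kechris}, so for
uncountable $X$ this is Lemma~\ref{cantor}. A countable Polish group is discrete.
By Theorem~\ref{meager} the set is then empty, and a one-point domain serves.
\end{proof}

\section{Remarks and Problems}

The last step in the proof of Theorem~\ref{ideal} passes from meager sections to
a meager set, as the Kuratowski--Ulam theorem would. Here the sections lie along
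the cosets of a subgroup. Their meagerness is then literally the definition of a
witness, so the step is an instance of Theorem~\ref{meager}, which has to be
proved in any case.

The price is Lemma~\ref{cantor}, which \cite{darji} needs only for
Corollary~\ref{inside}. For a reader who takes the Kuratowski--Ulam theorem and
complete invariant metrics for granted, and who wants only countable unions in
abelian groups, Darji's argument is no longer than ours. In that case the saving
is in prerequisites. For the results of Section 2 taken together, we have also
removed the lemma on small witnesses \cite[Lemma 2.8]{darji} and the convergence
lemma \cite[Lemma 2]{drvv}, without adding any auxiliary statement to those of
\cite{darji}.

Completeness and some regularity of the sets are indispensable. In the incomplete
group of finitely supported vectors of $\ell^2$, the span of $e_1,\ldots,e_n$ has
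the witness $t\mapsto te_{n+1}$, $t\in[0,1]$. These spans cover the group, which
has no witness. If instead the Borel requirement is dropped, then under the
Continuum Hypothesis every uncountable abelian Polish group is the union of two
sets with witnesses \cite[Section 3]{drvv}.

A set is called {\bf strongly Haar meager} if it lies in a Borel set with an
injective witness. Elekes, Nagy, Po\'or and Vidny\'anszky \cite{enpv} showed that
in $\Z^{\N}$ this is strictly stronger than being Haar meager. Our function $F$
need not be injective even when every $f_n$ is, so the proof above does not decide
the following question of Darji.

\begin{prob}[{\cite[Problem 3]{darji}}]
In an abelian Polish group, is a countable union of strongly Haar meager sets
strongly Haar meager?
\end{prob}

\end{document}
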